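\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts, amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem*{Corollary*}{Corollary}
\newtheorem*{Transfer}{Transfer Lemma}

\newcommand\CC{{\mathbb C}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\PP{{\mathbb P}}
\newcommand\cX{{\mathcal X}}
\newcommand\cY{{\mathcal Y}}
\newcommand\cW{{\mathcal W}}
\newcommand\lie[1]{{\mathfrak #1}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\pagestyle{plain}

\title{Nonreduced Hessenberg schemes \\ of semisimple matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $S$ be a diagonalizable matrix. Insko and Precup conjectured that
  the natural local equations of every Hessenberg variety of $S$ generate
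  a radical ideal. We give counterexamples for every spectrum with at
  least three elements. The conjecture fails even generically:
  irreducible components occur with every multiplicity. We also find a
  component that, with its reduced structure, is neither normal nor
  Cohen--Macaulay.

  The main tool is a lemma that places every singularity of a scheme of
  graded commuting pairs on a semisimple Hessenberg scheme. It follows
  that these schemes have all the singularities of type $A$ Springer fibers
  and Peterson varieties.

  For matrices with two eigenvalues, we prove that the Hessenberg schemes
  are generically reduced.
\end{abstract}

\maketitle

{\small \tableofcontents}

\section{Statement of results}

We work over $\CC$. A {\bf Hessenberg function} is a weakly increasing map
$h$ from $\{1,\ldots,n\}$ to itself with $h(i)\geq i$. For an endomorphism
$X$ of $V=\CC^n$, the {\bf Hessenberg scheme}
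$$ \Hess(X,h) = \{ V_\bullet \in \Fl(V) : X V_i \subseteq V_{h(i)}
   \text{ for all } i \} $$
is the zero scheme of the bundle maps $V_i \to V/V_{h(i)}$ induced by $X$.
The flag manifold is covered by charts $\{wgB\}$, where $w$ is a permutation
matrix and $g$ is lower unitriangular. The ideal of $\Hess(X,h)$ on such a
chart is its {\bf patch ideal}. It is generated by the entries of
$(wg)^{-1}X(wg)$ in the positions $(j,i)$ with $j>h(i)$.

For nilpotent $X$ these schemes are often nonreduced, although they are
reduced when $X$ is regular and $h(i)>i$ for all $i<n$ \cite{IY,ADGH}.
For semisimple $X=S$ the known results all point to reducedness.
The scheme is smooth if $S$ has distinct eigenvalues \cite{DPS}.
It is reduced if $h(i)=i+1$ for all $i<n$ \cite{IP}, if it is a
hypersurface \cite{EPS}, or if $S$ has an eigenspace of codimension $1$
\cite{GP}. Insko and Precup conjectured in \cite[section 5]{IP} that for
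semisimple $S$ every patch ideal is radical, i.e.\ that $\Hess(S,h)$ is
always reduced.

\subsection{Few eigenvalues}

The conjecture is false as soon as three eigenvalues are allowed.

\begin{Theorem}\label{thm:three}
  Let $\Lambda \subset \CC$ be a finite set with at least three elements.
  There are a diagonal matrix $S$ of size $|\Lambda|+8$ with spectrum
  $\Lambda$, and a Hessenberg function $h$, such that $\Hess(S,h)$ is not
  reduced.
\end{Theorem}

With four eigenvalues there is a smaller example, which takes only a few
lines to check:
$$ S = \operatorname{diag}(0,1,2,3,0,1,2,3,0), \qquad
   h = (4,5,5,5,8,9,9,9,9). $$
With two eigenvalues, part of the conjecture survives.

\begin{Proposition}\label{prop:two}
  If $S$ is semisimple with at most two eigenvalues, then $\Hess(S,h)$ is
  generically reduced. If moreover it has the expected dimension
  $\sum_i (h(i)-i)$, it is reduced.
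\end{Proposition}

We have not decided whether embedded components can occur with two
eigenvalues.

\subsection{Transfer of singularities}

Write $\cX \preceq \cY$ if there is a scheme $\cW$ with a smooth surjection
$\cW \to \cX$ and a smooth morphism $\cW \to \cY$. Then every singularity
type of $\cX$, in the sense of \cite{Vakil}, occurs on $\cY$.

Let $N = \bigoplus_{d\in\ZZ} N_d$ be a nonzero finite-dimensional graded
vector space, and let $m\geq 1$. The {\bf graded commuting scheme} $C_m(N)$
is the scheme of pairs $(u,x)$ of endomorphisms of $N$, of degrees $1$ and
$m$ respectively, satisfying $ux=xu$.

\begin{Transfer}
  Let $\Lambda\subset\CC$ have $r$ elements, where $rm > d-d'$ whenever
  $N_d, N_{d'} \neq 0$. Let $S$ be a semisimple matrix with spectrum
  $\Lambda$, each eigenvalue having multiplicity $\dim N$. Then
  $C_m(N) \preceq \Hess(S,h)$ for some Hessenberg function $h$.
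\end{Transfer}

Call a Hessenberg function {\bf stepped} if there are integers
$t_1\leq \cdots\leq t_n$ with $h(i) = \max\{j : t_j \leq t_i+1\}$.
For example, $t_i=2i$ gives $h(i)=i$, which defines the Springer fibers,
and $t_i=i$ gives the function defining the Peterson variety.

\begin{Theorem}\label{thm:nilpotent}
  Let $Y$ be a nilpotent matrix and $h_0$ a stepped Hessenberg function.
  Then $\Hess(Y,h_0) \preceq \Hess(S,h)$ for some semisimple $S$ and
  some $h$. The spectrum of $S$ may be any sufficiently large finite set.
\end{Theorem}

\begin{Corollary*}
  For every $k\geq 1$, some semisimple Hessenberg scheme has an
  irreducible component of multiplicity exactly $k$.
\end{Corollary*}

So the conjecture cannot be repaired by asking only for generic
reducedness. The number of eigenvalues in our construction grows with $k$,
and we do not know whether three suffice.

\subsection{Irreducible components}

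The components of $\Hess(S,h)$, with their reduced structure, are smooth
when $h(i)=i+1$ \cite{IP}. When $S$ has two eigenvalues they are closures of
$GL_p\times GL_q$-orbits (see \cite{CPSU}), hence normal and
Cohen--Macaulay \cite{Brion}. A singular component was found in \cite{IP}.
In general both of the weaker properties fail too.

\begin{Theorem}\label{thm:component}
  There is a semisimple Hessenberg variety in $\Fl(\CC^{20})$ with an
  irreducible component that, with its reduced structure, is neither normal
  nor Cohen--Macaulay.
\end{Theorem}

\subsection{Structure of the paper}

In section \ref{sec:prelim} we describe Hessenberg schemes in two ways:
globally by chains of subspaces, and locally by sums over paths.

In section \ref{sec:proofs} we use the first description to prove the
Transfer Lemma and theorem \ref{thm:nilpotent}, and we prove proposition
\ref{prop:two}. By the Rees construction, a point of $\Hess(S,h)$ gives a
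graded torsion-free module over the plane curve
$\prod_{\lambda\in\Lambda}(x-\lambda u^m)=0$. A point of $C_m(N)$ is a
module of finite length over the same curve, and its first syzygy is
torsion-free. Because the curve is Gorenstein of dimension $1$, taking the
syzygy is a smooth operation on moduli. This principle comes from the theory
of Cohen--Macaulay approximation \cite{AB,Ile}; the case we need reduces to
linear algebra, and we prove it directly.

In section \ref{sec:examples} we use the second description to prove
theorems \ref{thm:three} and \ref{thm:component}. That section does not
depend on section \ref{sec:proofs}.

\section{Geometric preliminaries}\label{sec:prelim}

All schemes are of finite type over $\CC$. When we define a scheme by
conditions on subspaces, we mean the scheme representing the same conditions
on subbundles.

\subsection{Smooth morphisms}

The {\bf multiplicity} of an irreducible component is the length of the
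local ring at its generic point.

\begin{Lemma}\label{lem:smooth}
  The relation $\preceq$ is transitive. If $\cX\preceq\cY$ and $\cX$ has a
  component of multiplicity $k$, then so does $\cY$.
\end{Lemma}

\begin{proof}
  For transitivity, take the fiber product of the two witnessing schemes
  over the middle scheme.

  A flat morphism sends generic points of components to generic points of
  components, and a flat surjection reaches all of them. If the morphism is
  smooth, the induced map $A\to B$ of Artinian local rings is flat and
  $B/\lie m_A B$ is a field. So $A$ and $B$ have the same length.
  Apply this to $\cW\to\cX$ and to $\cW\to\cY$.
\end{proof}

\subsection{Heights and chains}

Fix $m\geq 1$ and integers $t_1\leq\cdots\leq t_n$, which we call
{\bf heights}. Put
$$ e_d = \#\{i : t_i\leq d\}, \qquad
   h_{t,m}(i) = \max\{j : t_j\leq t_i+m\} = e_{t_i+m}. $$
Every weakly increasing sequence $(e_d)_{d\in\ZZ}$ of integers that runs
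from $0$ to $n$ arises from unique heights. Define
$$ Z_m(X,e) = \{ (E_d)_{d\in \ZZ} :
   E_d\subseteq V,\ \dim E_d=e_d,\ E_d\subseteq E_{d+1},\
   XE_d\subseteq E_{d+m} \}, $$
a closed subscheme of a partial flag manifold.

\begin{Lemma}\label{lem:chains}
  Setting $E_d=V_{e_d}$ defines a smooth surjection
  $\Hess(X,h_{t,m})\to Z_m(X,e)$. In particular each of these schemes is
  $\preceq$ the other.
\end{Lemma}

\begin{proof}
  It suffices to show that $\Hess(X,h_{t,m})$ is the preimage of $Z_m(X,e)$
  in $\Fl(V)$. If $XE_d\subseteq E_{d+m}$ for all $d$, then
  $XV_i\subseteq XE_{t_i}\subseteq E_{t_i+m}=V_{h_{t,m}(i)}$.
  Conversely, assume the Hessenberg conditions and let $i=e_d>0$. Then
  $t_i\leq d$, so $XE_d=XV_i\subseteq E_{t_i+m}\subseteq E_{d+m}$.
\end{proof}

\subsection{Patch ideals as path sums}

Let $S=\operatorname{diag}(s_1,\ldots,s_n)$. Draw an arrow $i\to j$,
carrying a variable $x_{ij}$, whenever $0<t_j-t_i\leq m$. For each pair
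$i,j$ with $t_i<t_j$ and $s_i=s_j$, define
$$ \Phi_{ij} = \sum
   \frac{x_{i_0i_1}\, x_{i_1i_2}\cdots x_{i_{l-1}i_l}}
        {(s_i-s_{i_1})\cdots(s_i-s_{i_{l-1}})}. $$
The sum is over the paths $i=i_0\to i_1\to\cdots\to i_l=j$ in which no
interior vertex has eigenvalue $s_i$.

\begin{Lemma}\label{lem:paths}
  The patch of $\Hess(S,h_{t,m})$ at $w=1$ is the product of an affine
  space and $\Spec \CC[x_{ij}]/(\Phi_{ij})$.
\end{Lemma}

\begin{proof}
  Let $\lie u$ be the space of matrices whose $(j,i)$ entry vanishes unless
  $t_j>t_i$. A lower unitriangular matrix factors uniquely as $gl$, where
  $g\in 1+\lie u$ and $l$ is lower unitriangular and block diagonal, with
  one block for each height. Conjugation by $l$ preserves the Hessenberg
  conditions. So after removing an affine space factor we may assume $l=1$.

  Put $\gamma=g^{-1}$ and $X=g^{-1}Sg$. The conditions say that $X-S$ has
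  an entry $x_{ij}$ in position $(j,i)$ for each arrow $i\to j$, and zeros
  elsewhere. So our scheme consists of the pairs $(X,\gamma)$ with $X$ of
  this shape, $\gamma\in 1+\lie u$, and $X\gamma=\gamma S$.

  Fix an eigenvalue $s$. Let $I=\{i:s_i=s\}$, and let $J$ be its complement.
  The columns of $X\gamma=\gamma S$ indexed by $I$ read
  $$ (s-X_{JJ})\gamma_{JI}=X_{JI}\gamma_{II}, \qquad
     (X_{II}-s)\gamma_{II}+X_{IJ}\gamma_{JI}=0. $$
  The matrix $s-X_{JJ}$ is triangular with nonzero constants on the
  diagonal. So the first equation determines $\gamma_{JI}$, and the
  solution has the zero pattern required of an element of $\lie u$.
  As $\gamma_{II}$ is unipotent, the second equation becomes
  $$ X_{II}-s+X_{IJ}(s-X_{JJ})^{-1}X_{JI}=0, $$
  and leaves $\gamma_{II}$ free in an affine space. Expanding the inverse
  as a geometric series shows that the $(j,i)$ entry of the left side is
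  $\Phi_{ij}$ if $t_i<t_j$, and $0$ otherwise.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{From commuting pairs to semisimple matrices}

\begin{proof}[Proof of the Transfer Lemma]
  Let $f(z)=\prod_{\lambda\in\Lambda}(z-\lambda)$. We may take
  $V=\CC[z]/(f)\otimes N$, with $S$ acting as multiplication by $z$.
  Grade the ring
  $$ R=\CC[u,x]\Big/\Big(\prod_{\lambda\in\Lambda}(x-\lambda u^m)\Big) $$
  by $\deg u=1$ and $\deg x=m$. Let $F=R\otimes N$, a graded free
  $R$-module.

  {\bf Commuting pairs as chains.}
  The elements $1,x,\ldots,x^{r-1}$ are a basis of $R$ over $\CC[u]$. So the
  substitution $u=1$, $x=z$ maps $F_d$ isomorphically onto
  $$ G_d=\bigoplus_{0\leq b<r,\ \ j+bm\leq d} z^b\otimes N_j
     \ \subseteq\ V. $$
  Under these isomorphisms $u$ becomes the inclusion $G_d\subseteq G_{d+1}$,
  and $x$ becomes $S:G_d\to G_{d+m}$. Put $e_d=\dim G_d-\dim N_d$. This
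  sequence runs from $0$ to $\dim V$, and it is weakly increasing because
  $G_{d+1}\supseteq G_d\oplus N_{d+1}$. Let
  $$ Z=Z_m(S,e), \qquad
     Q=\{E\in Z : E_d\subseteq G_d \text{ for all } d\}. $$
  Then $Q$ parametrizes the graded submodules of $F$ that have codimension
  $\dim N_d$ in each degree $d$.

  Every endomorphism of $N$ of degree $rm$ is zero. So a point of $C_m(N)$,
  over any base, is the same as a graded $R$-module structure on $N$.
  Such a structure is equivalent to a graded submodule of $F$ complementary
  to $1\otimes N$, namely the kernel of the action map $F\to N$.
  Thus $C_m(N)$ is an open subscheme of $Q$.

  {\bf A vector bundle over $Z$.}
  Consider the scheme
  $$ \mathcal B=\{(\varphi,E)\in\End(V)\times Z :
     \varphi S=S\varphi,\ \ \varphi(E_d)\subseteq G_d \text{ for all } d\}. $$
  We claim that it is a vector bundle over $Z$.

  Let $\tau:V\to N$ take the coefficient of $z^{r-1}$, and let
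  $\tau_j:V\to N_j$ be its components. For $v\in V$ and $0\leq a<r$, the
  vector $\tau_j(S^av)$ is the coefficient of $z^{r-1-a}$ in the $N_j$-part
  of $v$, plus a combination of the higher coefficients. This triangularity
  has two consequences. First, the coefficient of $z^{r-1}$ in a product is
  a perfect pairing on $\CC[z]/(f)$. So $\varphi\mapsto\psi=\tau\varphi$ is
  an isomorphism from the endomorphisms commuting with $S$ to $\Hom(V,N)$.
  Second,
  $$ v\in G_d \quad\iff\quad \tau_j(S^av)=0 \text{ for all $j$ and all
     $a\geq 0$ with } d+am<j+(r-1)m. $$
  Hence the conditions $\varphi(E_d)\subseteq G_d$ say that
  $\psi_j(S^aE_d)=0$ whenever $d+am<j+(r-1)m$.

  On $Z$ we have $S^aE_d\subseteq E_{d+am}$. So for each $j$ all of these
  conditions follow from one of them,
  $$ \psi_j\big(E_{j+(r-1)m-1}\big)=0. $$
  This reasoning applies to points of $Z$ with values in any ring.
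  Therefore $\mathcal B$ is the total space of the bundle
  $\bigoplus_j \Hom(V/E_{j+(r-1)m-1},\,N_j)$.

  {\bf Conclusion.}
  Let $K$ be the centralizer of $S$ in $GL(V)$. The map
  $(\varphi,E)\mapsto(\varphi,\varphi E)$ identifies the open subscheme of
  $\mathcal B$ where $\varphi$ is invertible with $K\times Q$.
  So $K\times Q$ is smooth over $Z$, which gives $Q\preceq Z$.
  With lemma \ref{lem:chains} we obtain
  $C_m(N)\preceq Q\preceq Z\preceq\Hess(S,h_{t,m})$, where $t$ is the
  sequence of heights belonging to $e$.
\end{proof}

\subsection{From nilpotent matrices to commuting pairs}

We take $m=2$. Where $x$ is invertible, $x^{-1}u^2$ is an endomorphism of a
single vector space. We will use the negative degrees to force it to be
nilpotent, and the positive degrees to record a Hessenberg chain for it.

\begin{proof}[Proof of theorem \ref{thm:nilpotent}]
  Let $Y$ act on $U$. Write $h_0=h_{t,1}$ with $t_1\geq 1$, and put
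  $c_j=\#\{i:t_i\leq j\}$, so that $c_0=0$. By lemma \ref{lem:chains} and
  the Transfer Lemma, it suffices to find $N$ with
  $Z_1(Y,c)\preceq C_2(N)$.

  Let $k_l=\rank Y^l$. Choose $N$ with $N_0=U$ and
  \begin{align*}
    \dim N_{-2j}&=k_{\lceil j/3\rceil}, &
    \dim N_{1-2j}&=k_{\lfloor j/3\rfloor} && (j\geq 0),\\
    \dim N_{2j+2}&=\dim U-c_j, &
    \dim N_{2j+3}&=\dim U-c_j && (j\geq 0).
  \end{align*}
  Let $C^\circ\subseteq C_2(N)$ be the open subscheme on which
  $u_0:=u|_{N_0}$ is invertible and $x:N_d\to N_{d+2}$ is injective for
  $d\leq 0$ and surjective for $d\geq 0$.

  {\bf The structure of $C^\circ$.}
  On $C^\circ$ the map $x:N_0\to N_2$ is invertible, so we can define
  $Y'=x^{-1}u^2\in\End(U)$. For $j\geq 0$ we have injections and surjections
  \begin{align*}
    x^j&:N_{-2j}\hookrightarrow U, &
    u_0^{-1}x^j&:N_{1-2j}\hookrightarrow U,\\
    x^{j+1}&:U\twoheadrightarrow N_{2j+2}, &
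    x^{j+1}u_0&:U\twoheadrightarrow N_{2j+3}.
  \end{align*}
  Call the two images $A_j,B_j$ and the two kernels $E_j,E_j'$. This
  identifies each $N_d$ with a subspace or a quotient of $U$, and
  $N_0,N_1,N_2$ with $U$ itself. Under these identifications $x$ is induced
  by the identity of $U$. Since $ux=xu$, the map $u$ is induced by the
  identity on the even degrees and by $Y'$ on the odd degrees.
  The existence of these induced maps amounts to the inclusions
  \begin{gather*}
    A_{j+1}\subseteq A_j,\qquad B_{j+1}\subseteq B_j,\qquad
    A_j\subseteq B_j,\qquad Y'B_{j+1}\subseteq A_j,\\
    E_j\subseteq E_{j+1},\qquad E'_j\subseteq E'_{j+1},\qquad
    E_j\subseteq E'_j,\qquad Y'E'_j\subseteq E_{j+1}.
  \end{gather*}
  Let $T$ be the scheme of all $(Y',A,B,E,E')$ with these dimensions and
  inclusions. A point of $T$, together with identifications of these
  subspaces and quotients with the $N_d$ for $d\neq 0$, gives back a point
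  of $C^\circ$. So $C^\circ\to T$ is a principal
  $\prod_{d\neq 0}GL(N_d)$-bundle, and $T\preceq C_2(N)$.

  {\bf The structure of $T$.}
  Nested subbundles of equal rank coincide. So $E'_j=E_j$, and there is a
  single flag $U=K_0\supseteq K_1\supseteq\cdots$, with $\dim K_l=k_l$, such
  that $A_j=K_{\lceil j/3\rceil}$ and $B_j=K_{\lfloor j/3\rfloor}$.
  For $j=3l+1$, the inclusion $Y'B_{j+1}\subseteq A_j$ reads
  $Y'K_l\subseteq K_{l+1}$, and this implies the inclusions for $j=3l$ and
  $j=3l+2$. Hence
  $$ T=\{(Y',K,E) : Y'K_l\subseteq K_{l+1} \text{ for all } l,\ \
     E\in Z_1(Y',c)\}. $$

  The pairs $(Y',K)$ with $Y'K_l\subseteq K_{l+1}$ form a vector bundle
  $\mathcal O$ over a partial flag manifold, so $\mathcal O$ is smooth.
  Consider its open subset where $\rank (Y')^l\geq k_l$ for all $l$.
  There $K_l$ is the image of $(Y')^l$, and $Y'$ is conjugate to $Y$. So this
  open subset is the $GL(U)$-orbit of $(Y,\operatorname{im}Y^\bullet)$, and
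  the orbit map $GL(U)\to\mathcal O$ is smooth. Its base change along
  $T\to\mathcal O$ is a smooth morphism $GL(U)\times Z_1(Y,c)\to T$.
  Thus $Z_1(Y,c)\preceq T\preceq C_2(N)$.
\end{proof}

\begin{proof}[Proof of the corollary]
  For $k=1$ take a flag manifold. For $k\geq 2$, let $Y$ be a nilpotent
  Jordan block of size $k$ and let $t=(1,3,\ldots,3)$. Then $Z_1(Y,c)$ is the
  scheme of $Y$-invariant lines. It lies in the chart of lines spanned by
  vectors $(1,y_1,\ldots,y_{k-1})$, where its equations are
  $$ (y_1,\ldots,y_{k-1},0)=y_1\cdot(1,y_1,\ldots,y_{k-1}). $$
  So it is $\Spec\CC[y_1]/(y_1^k)$. Now apply lemma \ref{lem:chains},
  theorem \ref{thm:nilpotent}, and lemma \ref{lem:smooth}.
\end{proof}

If we take the same $Y$ and $h_0(i)=i$, then $\Hess(Y,h_0)$ is the zero
scheme of a vector field on $\Fl(\CC^k)$ with a single zero, so it has
length $k!$. The construction then has $\dim N=O(k^2)$ and allows $r=O(k)$.
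Hence multiplicities on semisimple Hessenberg schemes are not bounded by any
polynomial in the size of the matrix.

\subsection{Two eigenvalues}

\begin{proof}[Proof of proposition \ref{prop:two}]
  If $S$ is scalar then $\Hess(S,h)=\Fl(V)$. Otherwise its centralizer is
  $K=GL_p\times GL_q$. We use two facts from the classification of
  $K$-orbits by clans \cite{Yamamoto}. There are finitely many $K$-orbits on
  $\Fl(V)$. And for each flag $V_\bullet$ there is an $S$-stable
  decomposition $V=\bigoplus_\alpha W_\alpha$ with
  $V_i=\bigoplus_\alpha (V_i\cap W_\alpha)$, in which each $W_\alpha$ is
  either a line, or a plane whose induced flag is not $S$-stable.

  Each component of $\Hess(S,h)$ therefore contains an orbit $K\cdot V_\bullet$
  that is open in $\Hess(S,h)$. It is enough to show that the orbit and the
  scheme have the same tangent space at $V_\bullet$. Let
  $H=\{X : XV_i\subseteq V_{h(i)}\text{ for all }i\}$. The tangent vectors
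  to the scheme are represented by the $\xi\in\End(V)$ with $[S,\xi]\in H$.
  The torus that scales the $W_\alpha$ fixes $S$ and $V_\bullet$, so we may
  assume that $\xi$ is a weight vector for it.

  If the weight is zero, then $\xi\in\bigoplus_\alpha\End(W_\alpha)$. The
  flag induced on each $W_\alpha$ has an open orbit under the centralizer of
  $S|_{W_\alpha}$, so $\xi$ is tangent to $K\cdot V_\bullet$.
  Otherwise $\xi\in\Hom(W_\alpha,W_\beta)$ with $\alpha\neq\beta$. Then
  $\xi^2=\xi S\xi=0$, so for every scalar $y$,
  $$ (1+y\xi)^{-1}S(1+y\xi)=S+y[S,\xi]\in H. $$
  Thus the curve $y\mapsto(1+y\xi)V_\bullet$ lies in $\Hess(S,h)$. Near
  $y=0$ it lies in the open orbit, so again $\xi$ is tangent to the orbit.

  Finally, $\Hess(S,h)$ is locally cut out by $\sum_i(n-h(i))$ equations.
  If it has the expected dimension, it is a local complete intersection and
  has no embedded components.
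\end{proof}

\section{Explicit patches}\label{sec:examples}

\subsection{Four eigenvalues}

Our nilpotent elements come from the ring
$$ A_0=\CC[P_1,P_2,P_3,Q_1,Q_2,Q_3]\big/
   \big(\textstyle\sum_i P_i,\ \sum_i Q_i,\ P_1Q_1,\ P_2Q_2,\ P_3Q_3\big). $$

\begin{Lemma}\label{lem:A0}
  The element $P_1Q_2\in A_0$ is nonzero and has square zero.
\end{Lemma}

\begin{proof}
  Eliminating $P_3$ and $Q_3$ leaves the ideal
  $(P_1Q_1,\ P_1Q_2+P_2Q_1,\ P_2Q_2)$. These three quadrics do not span
  $P_1Q_2$, while $(P_1Q_2)^2=-P_1Q_2P_2Q_1=0$.
\end{proof}

This ideal is generated by the coefficients of a product of two generic
linear polynomials. It is the smallest of the Gaussian ideals studied
in \cite{CVV}.

Take $m=1$, heights $(0,1,1,1,2,3,3,3,4)$, and
$S=\operatorname{diag}(0,1,2,3,0,1,2,3,0)$. This is the $9\times 9$ example
from the introduction. For $s=1,2,3$, name the variables along the path
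$1\to 1+s\to 5\to 5+s\to 9$ as $v_s,p_s,q_s,w_s$. Every path from $1$ to $9$
passes through $5$, so $\Phi_{19}=0$. Up to scalars, the other equations of
lemma \ref{lem:paths} are
$$ \sum_s v_sp_s/s=0,\qquad \sum_s q_sw_s/s=0,\qquad
   p_sq_s=0\quad(s=1,2,3). $$
So $P_s\mapsto v_sp_s/s$, $Q_s\mapsto q_sw_s/s$ defines a map from $A_0$ to
this ring. Setting $v_s=w_s=s$ gives a left inverse. By lemma \ref{lem:A0}
the patch is not reduced.

\subsection{Three eigenvalues}

\begin{proof}[Proof of theorem \ref{thm:three}]
  Choose distinct $\lambda,\mu,\nu\in\Lambda$. Rescaling $S$ does not change
  the scheme, so we may assume $\mu-\nu=1$. Take $m=2$ and
  $$ \begin{array}{c|ccccccccccc}
    i   & 1&2&3&4&5&6&7&8&9&10&11\\ \hline
    t_i & 0&1&2&2&3&3&4&5&5&6&6\\
    s_i & \lambda&\mu&\mu&\nu&\lambda&\nu&\mu&\mu&\nu&\lambda&\nu
  \end{array} $$
  so that $h=(4,6,7,7,9,9,11,11,11,11,11)$. Each further element of
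  $\Lambda$ can be put on one new vertex of height $6$. This adds free
  variables and changes none of the $\Phi_{ij}$, so we may assume
  $|\Lambda|=3$.

  {\bf The equations.}
  Four of the equations in lemma \ref{lem:paths} say
  $x_{23}=x_{46}=x_{78}=x_{9,11}=0$. Name the remaining variables
  \begin{gather*}
    v_i=x_{1i},\quad p_i=x_{i5}\quad(i=2,3,4),\qquad
    q_j=x_{5j},\quad w_j=x_{j,10}\quad(j=7,8,9),\\
    \alpha=x_{24},\quad y=x_{26},\quad \beta=x_{36},\qquad
    \alpha'=x_{79},\quad y'=x_{7,11},\quad \beta'=x_{8,11},\\
    \rho=x_{37},\quad \gamma=x_{47},\quad \delta=x_{67},\quad
    \zeta=x_{68},\quad \sigma=x_{69}.
  \end{gather*}
  Put $a=1/(\mu-\lambda)$ and $b=1/(\nu-\lambda)$, so that $b-a=ab$.
  The other equations belonging to $\mu$ and $\nu$ are
  \begin{align*}
    \Phi_{27}&=\alpha\gamma+a(p_2+\alpha p_4)q_7+y\delta, &
    \Phi_{49}&=bp_4q_9-\alpha'(\gamma+bp_4q_7),\\
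    \Phi_{28}&=a(p_2+\alpha p_4)q_8+y\zeta, &
    \Phi_{4,11}&=-y'\gamma-bp_4(y'q_7+\beta'q_8),\\
    \Phi_{37}&=\rho+ap_3q_7+\beta\delta, &
    \Phi_{69}&=\sigma-\alpha'\delta,\\
    \Phi_{38}&=ap_3q_8+\beta\zeta, &
    \Phi_{6,11}&=-y'\delta-\beta'\zeta.
  \end{align*}
  Those belonging to $\lambda$ are $\Phi_{1,10}$ and
  \begin{align*}
    \Phi_{15}&=-av_2p_2-av_3p_3-bv_4p_4+ab\,v_2\alpha p_4,\\
    \Phi_{5,10}&=-aq_7w_7-aq_8w_8-bq_9w_9+ab\,q_7\alpha'w_9.
  \end{align*}
  Let $A$ be the quotient ring with $y$ and $y'$ inverted. It suffices to
  show that $A$ is not reduced. As before, we show that $A_0$ is a retract
  of $A$.

  {\bf A map $A_0\to A$.}
  Define
  \begin{align*}
    L_1&=p_2-b\alpha p_4, & L_2&=yp_3-\beta(p_2+\alpha p_4), & L_3&=p_4,\\
    M_1&=y'q_7+\beta'q_8, & M_2&=q_8, & M_3&=y'q_9+\alpha'\beta'q_8.
  \end{align*}
  The products $L_iM_i$ vanish in $A$, because
  \begin{align*}
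    aL_1M_1&=y'\Phi_{27}+\beta'\Phi_{28}+y\Phi_{6,11}+\alpha\Phi_{4,11},\\
    aL_2M_2&=y\Phi_{38}-\beta\Phi_{28},\\
    bL_3M_3&=y'\Phi_{49}-\alpha'\Phi_{4,11}.
  \end{align*}
  Let $D$ be the polynomial ring in the variables other than the $p_i$ and
  $q_j$, with $y$ and $y'$ inverted. The $L_i$ are a $D$-basis of the linear
  forms in $p_2,p_3,p_4$, and the $M_i$ are a $D$-basis of the linear forms
  in $q_7,q_8,q_9$. So $\Phi_{15}=\sum f_iL_i$ and
  $\Phi_{5,10}=\sum g_iM_i$ for unique $f_i,g_i\in D$. Then
  $P_i\mapsto f_iL_i$, $Q_i\mapsto g_iM_i$ defines a map $A_0\to A$.

  {\bf A left inverse.}
  Make the substitutions
  \begin{gather*}
    \alpha,\beta,\alpha',\beta',\delta,\sigma\mapsto 0,\qquad
    y,y'\mapsto 1,\\
    v_2,v_3,w_7,w_8\mapsto -1/a,\qquad v_4,w_9\mapsto -1/b,\\
    (p_2,p_3,p_4)\mapsto(P_1,P_2,P_3),\qquad
    (q_7,q_8,q_9)\mapsto(Q_1,Q_2,Q_3),\\
    \zeta\mapsto -aP_1Q_2,\qquad \rho\mapsto -aP_2Q_1,\qquad
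    \gamma\mapsto -bP_3Q_1.
  \end{gather*}
  The ten equations displayed above map to zero in $A_0$. In
  $\Phi_{1,10}$, only the paths $1\to2\to6\to8\to10$, $1\to3\to7\to10$, and
  $1\to4\to7\to10$ survive. They contribute
  $$ abP_1Q_2-aP_2Q_1-bP_3Q_1 = abP_1Q_2+(b-a)P_2Q_1
     = ab(P_1Q_2+P_2Q_1)=0. $$
  So we have a map $A\to A_0$. It sends $L_i,M_i$ to $P_i,Q_i$, and each
  $f_i$ and $g_i$ to $1$. It is therefore a left inverse of the first map,
  and lemma \ref{lem:A0} finishes the proof.
\end{proof}

\subsection{A component that is not Cohen--Macaulay}

\begin{proof}[Proof of theorem \ref{thm:component}]
  Take $m=1$, with $5,1,3,2,3,1,5$ vertices at the heights $0,1,\ldots,6$.
  Use the same five distinct eigenvalues at heights $0$ and $6$, one new
  eigenvalue for both vertices at height $3$, and eight further distinct
  eigenvalues on the remaining vertices. We work on the open set where the
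  variables on all arrows into or out of heights $1$ and $5$ are invertible.

  Let $o$ and $o'$ be the vertices of heights $1$ and $5$. For the two
  vertices $j_1,j_2$ of height $3$, write
  $$ \sum_{t_i=2}\frac{x_{oi}\,x_{ij_k}}{z-s_i}
       =\frac{A_k(z)}{\prod_{t_i=2}(z-s_i)},\qquad
     \sum_{t_i=4}\frac{x_{j_ki}\,x_{io'}}{z-s_i}
       =\frac{B_k(z)}{\prod_{t_i=4}(z-s_i)}. $$
  By partial fractions, the coefficients of the polynomials $A_k,B_k$, which
  have degree at most $2$, can replace the $x_{ij_k}$ and $x_{j_ki}$ as
  coordinates. Lemma \ref{lem:paths} gives one equation for each eigenvalue
  $s$ at height $0$. Up to a unit it is $(A_1B_1+A_2B_2)(s)=0$. The five
  equations together say that $A_1B_1+A_2B_2=0$.

  After homogenizing, our open set is thus the product of a smooth
  irreducible variety with the scheme $\mathcal M$ of $2\times2$ matrices of
  binary quadratic forms with determinant zero. It suffices to find a bad
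  component of the projectivization of $\mathcal M$.

  By unique factorization, a nonzero matrix in $\mathcal M$ is a product
  $c\cdot\xi\eta$, uniquely up to scalars, where $c$ is a form, $\xi$ is a
  column of coprime forms, and $\eta$ is a row of coprime forms. So
  $\PP\mathcal M$ is covered by the images of the three maps
  $$ \phi_d:\PP^{2d+1}\times\PP^{5-2d}\to\PP^{11}\qquad(d=0,1,2) $$
  that multiply a column of degree $d$ by a row of degree $2-d$. Each
  $\phi_d$ pulls $\mathcal O(1)$ back to $\mathcal O(1,1)$, so it is finite
  and its image has dimension $6$. In particular the image $\cX$ of $\phi_1$
  is an irreducible component.

  The preimages of $c\cdot\xi\eta$ under $\phi_1$ correspond to the ways of
  distributing the factors of $c$ so that the column and the row both have
  degree $1$. There is more than one way only when $\xi$ and $\eta$ are
  constant and $c$ has two distinct roots, and then there are exactly two.
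  This locus has dimension $4$. So $\phi_1$ is the normalization of $\cX$,
  and at a point of this locus $\cX$ has two analytic branches, which meet
  in codimension $2$. Hence $\cX$ is not normal. The spectrum of a
  Cohen--Macaulay local ring is connected in codimension $1$
  \cite{Hartshorne}. Applying this to the analytic local ring shows that
  $\cX$ is not Cohen--Macaulay either.
\end{proof}

\begin{thebibliography}{ADGH18}

\bibitem[ADGH18]{ADGH} H.~Abe, L.~DeDieu, F.~Galetto, and M.~Harada,
  Geometry of Hessenberg varieties with applications to Newton--Okounkov
  bodies, {\em Selecta Math.} 24 (2018), 2129--2163.

\bibitem[AB89]{AB} M.~Auslander and R.-O.~Buchweitz,
  The homological theory of maximal Cohen--Macaulay approximations,
  {\em M\'em. Soc. Math. France} 38 (1989), 5--37.

\bibitem[Br01]{Brion} M.~Brion,
  On orbit closures of spherical subgroups in flag varieties,
  {\em Comment. Math. Helv.} 76 (2001), 263--299.

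\bibitem[CPSU23]{CPSU} M.~B.~Can, M.~Precup, J.~Shareshian, and
  \"O.~U\u{g}urlu, $K$-orbit closures and Hessenberg varieties,
  preprint, 2023.

\bibitem[CVV98]{CVV} A.~Corso, W.~Vasconcelos, and R.~Villarreal,
  Generic Gaussian ideals,
  {\em J. Pure Appl. Algebra} 125 (1998), 117--127.

\bibitem[DPS92]{DPS} F.~De Mari, C.~Procesi, and M.~Shayman,
  Hessenberg varieties,
  {\em Trans. Amer. Math. Soc.} 332 (1992), 529--534.

\bibitem[EPS]{EPS} L.~Escobar, M.~Precup, and J.~Shareshian,
  Hessenberg varieties of codimension one in the flag variety,
  {\em Canad. J. Math.}

\bibitem[GP24]{GP} R.~Goldin and M.~Precup,
  Minimal semisimple Hessenberg schemes, preprint, 2024.

\bibitem[Ha62]{Hartshorne} R.~Hartshorne,
  Complete intersections and connectedness,
  {\em Amer. J. Math.} 84 (1962), 497--508.

\bibitem[Il21]{Ile} R.~Ile,
  Deformation theory of Cohen--Macaulay approximation,
  {\em J. Algebra} 568 (2021).

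\bibitem[IP19]{IP} E.~Insko and M.~Precup,
  The singular locus of semisimple Hessenberg varieties,
  {\em J. Algebra} 521 (2019), 65--96.

\bibitem[IY12]{IY} E.~Insko and A.~Yong,
  Patch ideals and Peterson varieties,
  {\em Transform. Groups} 17 (2012), 1011--1036.

\bibitem[Va06]{Vakil} R.~Vakil,
  Murphy's law in algebraic geometry: badly-behaved deformation spaces,
  {\em Invent. Math.} 164 (2006), 569--590.

\bibitem[Ya97]{Yamamoto} A.~Yamamoto,
  Orbits in the flag variety and images of the moment map for classical
  groups I, {\em Represent. Theory} 1 (1997), 329--404.

\end{thebibliography}

\end{document}
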